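# Weakly Interacting Bosons at Fixed Angular Momentum: The Error of Mean-Field Theory and the Exact Term of Order N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the lowest energy of $N$ weakly repelling, harmonically trapped bosons of total angular momentum $L$ with the mean-field energy at the same $L/N$. We prove that the difference is at most a constant times $N$, for all $N$ and $L$. For every fixed $L/N>1$ we then determine the term of order $N$. It is a Bogoliubov energy, subject to a selection rule set by the discrete symmetry of the vortex configuration. No truncation of the lowest Landau level is made, and no convexity, uniqueness or nondegeneracy is assumed.

---

Quantized vortices have been seen in trapped condensates since the experiments of Refs. [1,2]. When the interaction is weak compared with the level spacing of the trap, a rotating gas is confined to the lowest Landau level. The central quantity is then the yrast energy $E(N,L)$, the lowest interaction energy of $N$ atoms with angular momentum $L$ [3]. It is known in closed form for $L\le N$ [4]. At larger $L/N$, where several vortices enter the cloud, one relies on mean-field theory [5].

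Jackson, Kavoulakis, Mottelson and Reimann [6] argued that mean-field theory gives the exact $N^2$ term at fixed $L/N$, and they estimated the term of order $N$ for $L=2N$ with five orbitals. Their argument assumes a smooth wavefunction and positive "inertial" parameters. Cremon *et al.* [7,8] developed this picture and observed numerically that the yrast line oscillates with the period of the vortex symmetry.

The closest rigorous result is that of Lieb, Seiringer and Yngvason [9]. They proved that the mean-field energy is asymptotically exact at a given *rotation frequency*, with a relative error of order $(L/N^2)^{1/5}$ for $L\gtrsim N$. This controls the convex envelope of the yrast line. It does not determine the line itself, since the angular momentum can jump as the frequency is varied [5]. The derivations of the Bogoliubov correction in Ref. [10] likewise impose no constraint on $L$, and they make hypotheses on the minimizers. Degenerate minima have been treated for unconstrained problems in finite dimension [11].

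Here we work directly at fixed $L$. Our lower bounds start from the coherent state that has the largest overlap with the exact state. Jeronimo, Wu and Xu [12] used this device, with its first- and second-order optimality conditions, to prove de Finetti theorems. We use the further fact that the optimal coherent state has exactly the right $N$ and $L$, and we introduce a broadened version of the overlap that resolves the term of order $N$.

We use oscillator units for lengths and measure energies in units of $v_0$, the interaction energy of two atoms in the lowest orbital. The orbitals are $\Phi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$ with $m\ge0$, and their annihilation operators are $a_m$. Put

$$
\beta_{jk}^2=2^{-j-k}\binom{j+k}{j},\qquad b_J(u,w)=\sum_{j+k=J}\beta_{jk}u_jw_k ,
$$

with $\beta_{jk}>0$. The contact interaction is

$$
\hat V=\frac12\sum_J b_J(a,a)^\dagger b_J(a,a)=\sum_{i<j}P_{ij},\tag{1}
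$$

where $P$ projects a pair onto relative angular momentum zero. The exact energy $E(N,L)$ is the lowest eigenvalue of $\hat V$ with $\hat N=N$ and $\hat L=L$. It does not increase with $L$, because multiplication by $\sum_i z_i$ commutes with $\hat V$.

In mean-field theory all atoms occupy $\psi=\sum_m c_m\Phi_m$. We write $|c|$ for the $\ell^2$ norm, $mc$ for the sequence $(mc_m)$, and $\Lambda(c)=\sum_m m|c_m|^2$. The space with norm $\|c\|_X^2=|c|^2+\Lambda(c)$ is called $X$. Define

$$
h(c)=\frac12\sum_J|b_J(c,c)|^2=\pi\int|\psi|^4,\qquad e(l)=\min_{|c|=1,\ \Lambda(c)=l}h(c),\tag{2}
$$

and let $M_l$ be the set of minimizers. Since $\int|z|^2|\psi|^2=l+1$, the Schwarz inequality for $\int|\psi|^2(3l+3-|z|^2)_+$ gives $e(l)\ge4/[9(l+1)]$.

**Our first result** is that there is an absolute constant $C$ such that, for all $N\ge1$ and $L\ge0$,

$$
\boxed{\,-N\;\le\;E(N,L)-N^2e(L/N)\;\le\;CN.\,}\tag{3}
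$$

The relative error is thus $O((N+L)/N^2)$ at every point of the yrast line. The order $N$ is optimal: the exact energy for $2\le L\le N$ is $N(2N-L-2)/4$, and the difference in Eq. (3) is then $-N/2$.

To state the second result we expand $h(c+w)$ in $w$. The quadratic term is $\langle w,Dw\rangle+\operatorname{Re}A(w,w)$, where

$$
\langle w,Dw\rangle=2\sum_J|b_J(c,w)|^2,\qquad A(w,w')=\sum_{jk}A_{jk}w_jw'_k,
$$

$$
A_{jk}=\beta_{jk}\,\overline{b_{j+k}(c,c)}=2\pi\int\bar\psi^2\Phi_j\Phi_k .\tag{4}
$$

Let $l>1$ and $c\in M_l$. As shown below, $c$ occupies at least two orbitals. It is therefore a stationary point of $G=h+\omega\Lambda-\mu|\cdot|^2$ for unique multipliers $\omega=\omega_c$ and $\mu$. The quadratic term of $G$ at $c$ is

$$
q(w)=\langle w,Kw\rangle+\operatorname{Re}A(w,w),\qquad K=D+\omega m-\mu .
$$

The two conservation laws remove the orthonormal modes $u_1=c$ and $u_2=(m-l)c/\sigma$, where $\sigma^2=\sum_m(m-l)^2|c_m|^2$. Let $W$ be their orthogonal complement, and put

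$$
\tau_c=\tfrac12\langle u_1,Ku_1\rangle+\tfrac12\langle u_2,Ku_2\rangle .
$$

The Bogoliubov Hamiltonian $H_c$ is the normal-ordered quantization of $q$ on the Fock space over $W$.

Let $m_0$ be an occupied orbital, and let $p$ be the greatest common divisor of the numbers $m-m_0$ with $c_m\ne0$. The condensate then has $p$-fold symmetry. The map $g=e^{2\pi i(m-m_0)/p}$ preserves $c$, $W$ and $q$. We write $\Gamma(g)$ for its action on Fock space, and say that a state has *charge* $n$ (mod $p$) if $\Gamma(g)$ multiplies it by $e^{2\pi in/p}$. Let $B_c(n)$ be the infimum of $H_c$ over normalized states of charge $n$.

**Our second result** is that for every fixed $l>1$, as $N\to\infty$ with $L-lN$ bounded,

$$
\boxed{\,E(N,L)=N^2e(l)+N\inf_{c\in M_l}\Big[B_c(L-m_0N)-\tau_c-\omega_c\,(L-lN)\Big]+o(N).\,}\tag{5}
$$

If $q$ is positive definite on $W$, then $B_c(0)$ is the usual zero-point energy, and $B_c(n)-B_c(0)$ is the least energy of a collection of quasiparticles of total charge $n$. The term of order $N$ then depends on $L-m_0N$ modulo $p$. Equation (5) also holds when $q$ has zero modes or when several minimizers compete.

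We begin the proofs with some bounds. The identities $\sum_{j+k=J}\beta_{jk}^2=1$, $\sum_k\beta_{jk}^2=2$ and $\sum_j|\Phi_j|^2=1/\pi$ give, for any $c$,

$$
0\le D\le2|c|^2,\qquad\|A\|\le|c|^2,\qquad\operatorname{Tr}D=4|c|^2,\qquad\|A\|_1\le2|c|^2 .\tag{6}
$$

Here $\|\cdot\|_1$ is the trace norm. The last bound holds because Eq. (4) expresses $A$ as an integral of matrices of rank one. The same representation shows that $A$ depends continuously on $c\in\ell^2$ in trace norm. We shall also use that a complex symmetric matrix $Z$ has operator norm $\sup_{|w|=1}|\sum Z_{jk}w_jw_k|$.

The lower bound in Eq. (3) follows quickly. Represent an yrast state by a polynomial $F(c_0,\dots,c_L)$, with $a_m^\dagger\to c_m$ and $a_m\to\partial_m$. Choose $c$ to maximize $|F(c)|^2e^{-|c|^2}$. At this point

$$
\partial_j\log F=\bar c_j,\qquad\|Z\|\le1,\quad\text{where } Z_{jk}=\partial_j\partial_k\log F .
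$$

The equations $\sum c_m\partial_mF=NF$ and $\sum mc_m\partial_mF=LF$ now give $|c|^2=N$ and $\Lambda(c)=L$ exactly. The eigenvalue equation, evaluated at $c$ and divided by $F(c)$, reads

$$
E=h(c)+\frac12\sum_{jk}\bar A_{jk}Z_{jk}\ \ge\ h(c)-\frac12\|A\|_1\ \ge\ N^2e(L/N)-N .
$$

For the remaining bounds we need properties of the minimizers, first for arbitrary $l>0$. The set $|c|=1$, $\Lambda(c)\le l$ is compact in $\ell^2$, so $h$ attains a minimum on it. Suppose that a minimizer had $\Lambda(c)<l$. Then $q$, with $\omega=0$ and $\mu=2h(c)>0$, would be nonnegative on all $w\in X$ orthogonal to $c$. But $D$ and $A$ are compact, so this form is negative definite on the infinite-dimensional space of sequences supported at large $m$. Hence $\Lambda(c)=l$, and $M_l$ is nonempty.

This also gives a compactness property. Any sequence with

$$
|c_N|\to1,\qquad\limsup\Lambda(c_N)\le l,\qquad\limsup h(c_N)\le e(l)\tag{7}
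$$

has a subsequence converging in $\ell^2$ to a point of $M_l$. Since $\Lambda$ must then converge as well, the convergence holds in $X$.

If $c\in M_l$ occupies at least two orbitals, the constraints are independent. Writing $e=e(l)$, we have

$$
\bar A\bar c+(\omega m-\mu)c=0,\qquad\mu=2e+\omega l,\qquad q\ge0\ \text{on }W\cap X.\tag{8}
$$

Because $K=D+\omega(m-l)-2e$, the same test with large $m$ shows that $\omega>0$. The Schwarz inequality gives

$$
\sum_kk^n|(\bar A\bar c)_k|^2\le\sum_JJ^n|b_J(c,c)|^2\le\sum_{jk}(j+k)^n|c_j|^2|c_k|^2 .
$$

By Eq. (8) and induction, $c_m$ therefore decreases faster than any power of $m$.

Differentiating Eq. (8) along the symmetries $c\to e^{i(\theta_0+\theta_1m)}c$ gives

$$
Ku_\alpha=\bar A\bar u_\alpha,\qquad\alpha=1,2 .\tag{9}
$$

Hence $\tau_c=\frac12\sum_\alpha A(u_\alpha,u_\alpha)$ and $|\tau_c|\le1$. For $\alpha=2$, Eqs. (6) and (9) and $2e\le1$ give $\omega|(m-l)u_2|\le3$. Consequently

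$$
\sum_m|m-l|^3|c_m|^2\le\lambda\sigma^2,\qquad\lambda=3/\omega .\tag{10}
$$

A single orbital $\Phi_n$ with $n\ge2$ is never a minimizer. The state $\sqrt{1-2\epsilon^2}\,\Phi_n+\epsilon(\Phi_{n+2}-\Phi_{n-2})$ satisfies the same constraints, and the relative change of $h$ is

$$
4\epsilon^2\left[\frac{4n^2-2n-5}{(2n+4)(2n-1)}-\sqrt{\frac{n(n-1)}{(n+1)(n+2)}}\,\right]+O(\epsilon^4).
$$

After squaring, negativity of the bracket reduces to $8n^3+52n^2-53n-25>0$, which holds for $n\ge2$. Thus for $l>1$ every minimizer occupies at least two orbitals. By compactness, $p$ and $1/\sigma$ are then bounded on $M_l$. So is $\omega$, since Eq. (8) gives $\omega\sigma\le1$.

We turn to the upper bound in Eq. (3). We may assume $L\ge1$ and $N\ge8$, the other cases being immediate from $E\le N(N-1)/2$. First,

$$
e((1-\epsilon)l)\le e(l)+4\epsilon\qquad(0<\epsilon<1).
$$

To see this, replace a minimizer $\psi$ by $\sqrt{1-\epsilon}\,\psi\pm\sqrt\epsilon\,\zeta\Phi_0$, with $|\zeta|=1$ and $\operatorname{Re}\bar c_0\zeta=0$. Average $h$ over the two signs and use Eq. (6). It therefore suffices to prove $E(N,L)\le N^2e(l)+CN$ for $l=L/(N+1)$.

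Take $c\in M_l$ and $\Theta=c^{\otimes N}$. If $c$ is a single orbital, $\Theta$ has angular momentum $Nl\le L$ and there is nothing more to prove. Otherwise Eq. (8) says that

$$
P(c\otimes c)=2e\,c\otimes c-\omega\sigma\,(u_2\otimes c+c\otimes u_2)+\chi ,
$$

where $\chi$ is orthogonal to $c$ in both variables and $\|\chi\|\le1$. With $Y=\hat L-Nl$, this gives

$$
\hat V\Theta=N(N-1)e\,\Theta-(N-1)\omega Y\Theta+R,\qquad R=\sum_{i<j}\chi_{ij}\otimes c^{\otimes(N-2)} .
$$

The terms of $R$ are orthogonal, so $\|R\|\le N$. For any weight $\rho(Y)\ge0$ supported on $\hat L\le L$, the monotonicity of $E$ implies

$$
E(N,L)\le N^2e+\frac{N\omega\,|\langle Y\rho\rangle|+|\langle\Theta|\rho(Y)|R\rangle|}{\langle\rho\rangle}.\tag{11}
$$

The averages refer to $\Theta$, in which $Y$ is a sum of $N$ independent centered variables of variance $\sigma^2$. We distinguish two cases.

If $\sigma\sqrt N\le30\lambda$, let $\rho$ be the indicator of $\hat L\le L$. Feige's inequality [13] states that a sum of $N$ independent nonnegative variables of mean one is less than $N+1$ with probability at least $1/13$. Hence $\langle\rho\rangle\ge1/13$. The numerator in Eq. (11) is at most $N\omega\sigma\sqrt N+N\le91N$, as required.

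If $\sigma\sqrt N>30\lambda$, let $\rho(Y)=\rho_0(Y+10\lambda)$ with $\rho_0(Y)=(1-|Y|/10\lambda)_+$. The Berry–Esseen theorem, whose constant is less than one [14], and Eq. (10) show that the distribution function of a sum of $n$ of our variables differs from the corresponding Gaussian by at most $\lambda/(\sigma\sqrt n)$. Applying this to $-15\lambda<Y\le-5\lambda$ gives

$$
\langle\rho\rangle\ge\frac{\lambda}{2\sigma\sqrt N}.
$$

Also $\omega|\langle Y\rho\rangle|\le60\langle\rho\rangle$. To estimate the last term, put $f(\theta)=\sum_m|c_m|^2e^{i\theta(m-l)}$ and $n=\lfloor N/4\rfloor$. The orthogonality of $\chi$ to $c$ gives

$$
|\langle\Theta|e^{i\theta Y}|R\rangle|\le\binom N2|f|^{N-2}(1-|f|^2)\le4N|f|^{2n}.
$$

The Fourier transform of $\rho_0$ is nonnegative, and $|f|^{2n}$ is the characteristic function of the difference $Y_n-Y_n'$ of two independent sums of $n$ variables. A second use of the Berry–Esseen bound yields

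$$
|\langle\Theta|\rho(Y)|R\rangle|\le4N\,\mathbb E\,\rho_0(Y_n-Y'_n)\le\frac{40N\lambda}{\sigma\sqrt n}\le CN\langle\rho\rangle .
$$

This completes the proof of Eq. (3).

From now on $l>1$ is fixed. The proof of Eq. (5) uses two facts about $H_c$. For $r\not\equiv0$ (mod $p$), let $W_r\subset W$ consist of the sequences supported on $m-m_0\equiv\pm r$. The form $q$ does not couple $W_r$ to its orthogonal complement. The first fact is

$$
H_c\ge-1.\tag{12}
$$

The second is that a soft mode relaxes the selection rule. If some nonzero $w\in W_r$ has $q(w)\le\delta|w|^2$ with $0\le\delta\le1$, then

$$
|B_c(n+jr)-B_c(n)|\le p\sqrt{3\delta}\qquad\text{for all integers }n,j.\tag{13}
$$

To prove them, add $\epsilon\hat N$ to $H_c$. On $W$ we have $K+\epsilon\ge\epsilon$ and $(1+\epsilon)|A(w,w)|\le\langle w,(K+\epsilon)w\rangle$, and $A$ is Hilbert–Schmidt. Under these conditions a unitarily implementable Bogoliubov transformation diagonalizes the Hamiltonian (Theorems 1 and 2 of Ref. [15]). Its frequencies $\Omega_i>0$ are discrete, since $K$ has compact resolvent. The modes can be chosen with definite charge, since $\Gamma(g)$ commutes with $H_c$.

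The ground state is proportional to $\exp(\frac12\sum Z_{jk}a_j^\dagger a_k^\dagger)|0\rangle$ with $\|Z\|<1$. The vacuum component of its eigenvalue equation gives the energy $\frac12\sum A_{jk}Z_{jk}\ge-1$.

Next, in normal coordinates $q(w)+\epsilon|w|^2=\sum\Omega_i|z_i|^2$ and $\operatorname{Im}\langle w,w'\rangle=\operatorname{Im}\sum\bar z_iz_i'$. Take the given $w$, normalized, and $w'=iw$, for which $q(w')\le\delta+2$. The Schwarz inequality shows that some mode of charge $\pm r$ has $\Omega_i^2\le(\delta+\epsilon)(\delta+2+\epsilon)$. Fewer than $p$ quanta of this mode shift the charge by any multiple of $r$. Letting $\epsilon\to0$ proves Eqs. (12) and (13).

It suffices to prove Eq. (5) along sequences for which $L-lN$ tends to a limit $\Delta$ and for which $N$ and $L$ are constant modulo each of the finitely many possible $p$. We write $a(w)=\sum\bar w_ma_m$ and $U(w)=e^{a^\dagger(w)-a(w)}$, so that $U(w)^\dagger a_mU(w)=a_m+w_m$.

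For the upper bound we use angular momentum projection, as in nuclear physics [16]. Fix $c\in M_l$ and put $U=U(\sqrt Nc)$. Let $\eta$ be a normalized state of charge $L-m_0N$, with boundedly many particles in finitely many rapidly decreasing modes of $W$. Such states approximate the infimum $B_c(L-m_0N)$. By Eq. (8),

$$
U^\dagger(\hat V+N\omega\hat L-N\mu\hat N)U=N^2G(c)+NQ+\sqrt N\,V_3+\hat V,
$$

where $Q$ is the normal-ordered quantization of $q$ on all modes and $V_3$ is cubic. Let $\Pi$ project on the sector $(N,L)$. The trial state $\Pi U\eta$ gives

$$
E-N^2e+N\omega(L-lN)\le\frac{\langle\eta|U^\dagger\Pi U\,(NQ+\sqrt NV_3+\hat V)|\eta\rangle}{\langle\eta|U^\dagger\Pi U|\eta\rangle}.\tag{14}
$$

With $g_\theta=e^{i(\theta_0+\theta_1m)}$ we have

$$
U^\dagger\Pi U=\int\frac{d^2\theta}{(2\pi)^2}\,e^{iN\operatorname{Im}\langle c,g_\theta c\rangle-i\theta_0N-i\theta_1L}\;U\big(\sqrt N(g_\theta c-c)\big)\,\Gamma(g_\theta).
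$$

The vector $g_\theta c-c$ vanishes only at the $p$ powers of $g$, and it vanishes there to first order. These points contribute equally, because $\eta$, $Q\eta$, $V_3\eta$ and $\hat V\eta$ all have charge $L-m_0N$. Between states with boundedly many particles, the matrix elements of $U(v)$ are bounded by $e^{-|v|^2/2}$ times a polynomial in $|v|$. Near $\theta=0$ the phase is $-\theta_1(L-lN)+O(N|\theta|^3)$. Rescaling $\theta$ by $N^{-1/2}$ and using dominated convergence, we find for each of the four vectors $\eta'$ that

$$
N\langle\eta|U^\dagger\Pi U|\eta'\rangle\to\frac{p}{4\pi^2\sigma}\int d^2x\,\langle\eta|U(ix_1u_1+ix_2u_2)|\eta'\rangle .
$$

The modes $u_1,u_2$ are empty in $\eta$. The integral therefore replaces $a^\dagger(u_\alpha)$ by $ix_\alpha$ and averages with the weight $e^{-|x|^2/2}$. In $Q\eta$ the terms odd in $x_1$ or $x_2$ drop out, and the terms $a^\dagger(u_\alpha)^2$ contribute $-\tau_c$. The right side of Eq. (14) is thus $N(\langle\eta|H_c|\eta\rangle-\tau_c)+o(N)$. Optimizing over $\eta$ and $c$ proves the upper bound in Eq. (5).

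The lower bound requires a broader window than a single coherent state. Fix a small $s>0$, and put $t=1-s$ and $\nu=t/s$. Let $\Psi$ be an yrast state. Choose $y=\sqrt Nc_N\in\mathbb C^{L+1}$ to maximize the norm of

$$
t^{\hat N/2}U(y)^\dagger\Psi ,
$$

and let $\Xi_N$ be this vector after normalization. The maximum exists because the norm tends to zero as $|y|\to\infty$. We shall let $N\to\infty$ along a subsequence realizing $\mathcal E=\liminf(E-N^2e)/N$, and afterwards let $s\to0$.

Normal ordering gives

$$
U(w)t^{\hat N}U(w)^\dagger=e^{-s|w|^2}e^{sa^\dagger(w)}\,t^{\hat N}\,e^{sa(w)}.\tag{15}
$$

The maximum property therefore says that

$$
\|e^{a(f)}\Xi_N\|^2\le e^{\nu|f|^2}\qquad\text{for all }f.\tag{16}
$$

Expanding to second order in $f$, with averages now taken in $\Xi_N$, we obtain

$$
\langle a(f)\rangle=0,\qquad\langle a^\dagger(f)a(f)\rangle+|\langle a(f)^2\rangle|\le\nu|f|^2.\tag{17}
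$$

Cauchy's estimates for the entire function $z\mapsto e^{za(f)}\Xi_N$ bound all moments of each occupation number uniformly in $N$. The Schwarz lemma gives

$$
\|(e^{a(f)}-1)\Xi_N\|\le3\sqrt\nu\,|f|\qquad\text{if }\nu|f|^2\le1.\tag{18}
$$

The vector $\Xi_N$ satisfies the eigenvalue equations of $\hat N$, $\hat L$ and $\hat V$ after the substitution

$$
a_m\to y_m+t^{-1/2}a_m,\qquad a_m^\dagger\to\bar y_m+t^{1/2}a_m^\dagger .\tag{19}
$$

Take their expectation values, in which the linear terms vanish by Eq. (17). With $\bar N=\langle\hat N\rangle$ and $\bar L=\langle\hat L\rangle$, the first two give

$$
|y|^2=N-\bar N,\qquad\Lambda(y)=L-\bar L.\tag{20}
$$

Put $\kappa=(t+t^{-1})/2$ and $\kappa_1=(t^{1/2}+t^{-1/2})/2$. The real part of the third equation is

$$
\begin{aligned}
E={}&h(y)+\kappa\operatorname{Re}\langle A_y(a,a)\rangle+\frac12\sum_J\big\|\big[2\kappa_1b_J(y,a)+b_J(a,a)\big]\Xi_N\big\|^2\\
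&-2(\kappa_1^2-1)\sum_J\|b_J(y,a)\Xi_N\|^2 ,
\end{aligned}\tag{21}
$$

where $A_y$ is the form (4) evaluated at $y$. By Eqs. (6) and (17), the last term is at least $-4\nu N(\kappa_1^2-1)=-sN$, and $|\langle A_y(a,a)\rangle|\le2\nu N$. Together with the upper bound, this gives $h(y)\le N^2e+C_sN$.

For every integer $M\ge1$ we have $\bar N\le\nu M+\bar L/M$. Hence

$$
\bar N\le C_s(1+\bar L)^{1/2}.\tag{22}
$$

Since $\bar L\le L$, the sequence $c_N$ satisfies Eq. (7). After passing to a subsequence it converges in $X$ to some $c\in M_l$, which may depend on $s$.

We next show that the fluctuations stay bounded. Let $d$ be the greatest common divisor of $p$ and all $r$ for which $q$ has a nonzero null vector in $W_r$. Write $c_N=c'+v_N/\sqrt N$, where $c'$ contains the orbitals with $m\equiv m_0$ (mod $d$) and $v_N$ contains the others. On the latter orbitals $q$ is nonnegative, has no null vector, and differs from $\omega\|\cdot\|_X^2$ by a weakly continuous form. It is therefore bounded below by a positive multiple of $\|\cdot\|_X^2$.

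The invariance of $G$ under $g^{p/d}$ eliminates the term linear in $v_N$, so

$$
N\,G(c_N)=N\,G(c')+q(v_N)+o(1)|v_N|^2 .
$$

By Eqs. (20) and (22), $c'$ violates the two constraints by $O((1+\bar L+\|v_N\|_X^2)/N)$, which tends to zero. The inverse function theorem restores them by adding a real combination of $u_1$ and $u_2$ of this size. The corrected vector has $G\ge G(c)$, and the derivative of $G$ along the correction is $o(1)$. Using Eq. (20) once more, we obtain

$$
\frac{h(y)-N^2e}{N}\ge q(v_N)+\omega(\bar L-\Delta)-\mu\bar N-o(1)\big(1+\bar L+\|v_N\|_X^2\big).\tag{23}
$$

The left side is bounded above. In view of Eq. (22), the quantities $\bar L$, $\bar N$ and $\|v_N\|_X$ are all bounded.

We can now take the limit. The operator $\hat N+\hat L$ has compact resolvent, so along a subsequence $\Xi_N\to\Xi$ in norm. We may also assume that $v_N\to v$ in $\ell^2$ and weakly in $X$. Expectations of polynomials in finitely many modes converge, by the moment bounds. So does $\bar N$, since the orbitals $m\ge M$ contribute at most $\bar L/M$.

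The terms $\bar L$ and $q(v_N)$ are lower semicontinuous. The pairing term converges by Eq. (17) and the trace-norm convergence of $A_y/N$. In the positive sum of Eq. (21) we keep only $J\le J_0$, divide by $N$, and let first $N$ and then $J_0$ tend to infinity. Since $\kappa_1\ge1$, Eqs. (21) and (23) give

$$
\mathcal E+\omega\Delta\ge q(v)+\Big\langle\sum_{jk}K_{jk}a_j^\dagger a_k\Big\rangle_\Xi+\kappa\operatorname{Re}\langle A(a,a)\rangle_\Xi-s.\tag{24}
$$

The conservation laws fix the state of the modes $u_1,u_2$. Take the eigenvalue equations of $\hat N$ and $\hat L$ in the form (19), divide by $\sqrt N$, and test against an occupation-number state. Use Eq. (20) and the bound $\|a(mw)\Xi_N\|^2\le\Lambda(w)\bar L$ with $w=c_N-c$. In the limit,

$$
[a(u_\alpha)+t\,a^\dagger(u_\alpha)]\,\Xi=0,\qquad\alpha=1,2 .
$$

Thus $\Xi$ is the product of two squeezed vacua and a state $\eta$ over $W$. Each squeezed mode has $\langle a\rangle=0$, $\langle a^\dagger a\rangle=t^2/(1-t^2)$ and $\langle a^2\rangle=-t/(1-t^2)$. By Eq. (9), its contribution to Eq. (24) is

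$$
\langle u_\alpha,Ku_\alpha\rangle\,\frac{t^2-\kappa t}{1-t^2}=-\frac12\langle u_\alpha,Ku_\alpha\rangle .
$$

On $W$, replacing $\kappa$ by $1$ costs at most $2\nu(\kappa-1)=s$. Hence

$$
\mathcal E+\omega\Delta\ge q(v)+\langle\eta|H_c|\eta\rangle-\tau_c-2s.\tag{25}
$$

By Eq. (12) and the upper bound, both $q(v)$ and $\langle\eta|H_c|\eta\rangle$ are at most $C$. Here and below, constants are independent of $s$ and $c$.

It remains to recover the selection rule. Decompose $v$ into its components $v_r\in W_r$. Let $d'$ be the greatest common divisor of $d$ and all $r$ with $|v_r|>s^{-1/4}$. For these $r$ we have $q(v_r)\le C\sqrt s\,|v_r|^2$. Apply Eq. (13) to them and to the null vectors that define $d$. It follows that $B_c(n)$ changes by at most $Cs^{1/4}$ when $n$ changes by a multiple of $d'$.

Let $w_N$ and $w$ be the parts of $v_N$ and $v$ on the orbitals $m\not\equiv m_0$ (mod $d'$). Then $|w|\le Cs^{-1/4}$ and $q(w)\le q(v)$. The vector $y-w_N$ is fixed by $g'=g^{p/d'}$. Therefore $U(y-w_N)^\dagger\Psi$ is an eigenvector of $\Gamma(g')$, with eigenvalue $\zeta=e^{2\pi i(L-m_0N)/d'}$.

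The state $U(w_N)\Xi_N$ is, up to a factor, the result of applying $U(w_N)t^{\hat N/2}U(w_N)^\dagger$ to this eigenvector. Put $x=g'w_N-w_N$ and $s'=1-\sqrt t$. Equation (15), with $\sqrt t$ in place of $t$, then gives

$$
\langle\Xi_N|U(w_N)^\dagger\Gamma(g')U(w_N)|\Xi_N\rangle=\zeta\,e^{-s'|x|^2}\big\langle e^{s'a(x)}\Xi_N\big|e^{s'a(x)/\sqrt t}\,\Xi_N\big\rangle .
$$

For large $N$ we have $|x|\le Cs^{-1/4}$, so by Eq. (18) the right side is $\zeta+O(s^{1/4})$. Let $N\to\infty$. Since $d'$ is bounded, the state $U(w)\eta$ has weight $1-O(s^{1/4})$ on charges congruent to $L-m_0N$ modulo $d'$.

Because $\langle a\rangle_\eta=0$, the energy of this state is $\langle\eta|H_c|\eta\rangle+q(w)$, which is at most $C$. The operator $H_c+1$ is nonnegative and conserves charge. We conclude that

$$
\langle\eta|H_c|\eta\rangle+q(v)\ge B_c(L-m_0N)-Cs^{1/4}.
$$

Inserting this in Eq. (25), taking the infimum over $c$, and letting $s\to0$ completes the proof of Eq. (5).

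As a check, which plays no part in the proof, the bracket in Eq. (5) can be evaluated by hand for the example of Ref. [6], with $L=2N$ and $0\le m\le4$. There $c_1=c_3=0$, $c_4=-c_0$ and $c_0^2=(16\sqrt6-28)/(64\sqrt6-109)$, so that $p=2$. The contributions are:

| Modes | Frequencies | Coefficient of $N$ |
|---|---|---|
| Constrained modes $u_1,u_2$ | none | $-0.2779$ |
| Even mode of $W$ | $0.119$ | $-0.0285$ |
| Odd modes of $W$ | $0.128,\ 0.024$ | $-0.1816$ |

The first two entries add to $-0.3064$, the value found in Ref. [6] for the even orbitals. The total, $-0.488$, agrees with the coefficient $-0.4878$ fitted there to exact diagonalizations. For odd $L$ the selection rule requires one odd quasiparticle, which adds about $0.024N$. This is an oscillation of the kind observed in Ref. [7].

In summary, mean-field theory gives the yrast energy with a bounded error per particle at every angular momentum, whether or not that angular momentum is reached at some rotation frequency. At fixed $L/N>1$ the term of order $N$ is given by Eq. (5), which involves only the mean-field minimizers, their quadratic fluctuations and their discrete symmetry. We have not determined the minimizers themselves, and we claim neither a rate for the remainder $o(N)$ nor its uniformity in $l$.

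---

[1] M. R. Matthews *et al.*, Phys. Rev. Lett. **83**, 2498 (1999).

[2] K. W. Madison, F. Chevy, W. Wohlleben, and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).

[3] N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998); B. Mottelson, Phys. Rev. Lett. **83**, 2695 (1999).

[4] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000); M. S. Hussein and O. K. Vorov, Phys. Rev. A **65**, 035603 (2002).

[5] D. A. Butts and D. S. Rokhsar, Nature **397**, 327 (1999); G. M. Kavoulakis, B. Mottelson, and C. J. Pethick, Phys. Rev. A **62**, 063605 (2000).

[6] A. D. Jackson, G. M. Kavoulakis, B. Mottelson, and S. M. Reimann, Phys. Rev. Lett. **86**, 945 (2001).

[7] J. C. Cremon *et al.*, "Vortices in Bose-Einstein condensates: finite-size effects and the thermodynamic limit," arXiv:1305.3878.

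[8] J. C. Cremon, A. D. Jackson, E. Ö. Karabulut, G. M. Kavoulakis, B. R. Mottelson, and S. M. Reimann, arXiv:1501.05543.

[9] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **79**, 063626 (2009); arXiv:0904.1750.

[10] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015); P. T. Nam and R. Seiringer, arXiv:1402.1153; M. Brooks and R. Seiringer, arXiv:2111.13864.

[11] A. Deleporte, "Low-energy spectrum of Toeplitz operators with a miniwell," arXiv:1610.05902.

[12] F. G. Jeronimo, P. Wu, and H. Xu, "Optimal quantum de Finetti theorems via argmax rounding," arXiv:2608.02590.

[13] U. Feige, SIAM J. Comput. **35**, 964 (2006).

[14] P. van Beek, Z. Wahrscheinlichkeitstheorie verw. Geb. **23**, 187 (1972).

[15] P. T. Nam, M. Napiórkowski, and J. P. Solovej, J. Funct. Anal. **270**, 4340 (2016); arXiv:1508.07321.

[16] R. E. Peierls and J. Yoccoz, Proc. Phys. Soc. A **70**, 381 (1957).
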